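\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
{\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\title{Meromorphic Non-Integrability of the Kepler and the $n$-Body Problems on the Heisenberg Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stachowiak and Maciejewski [\textit{SIGMA} \textbf{17} (2021), 074] gave a sufficient condition for a potential on the Heisenberg group, rational in $z$ and $\rho=\sqrt{(x^2+y^2)^2+16z^2}$, to be non-integrable with rational first integrals. We classify all these potentials and allow meromorphic first integrals: the system is Liouville integrable if and only if the potential is independent of $z$ or equals $az+b$. We prove that the Kepler problem is meromorphically integrable on no non-zero energy level, and that in the attractive case it has no additional real-analytic first integral. The $n$-body problem is meromorphically integrable on no energy level, for every $n\geq2$ and all masses.
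\end{abstract}

\section{Introduction}

To pose the Kepler problem in a given space one needs a kinetic energy and a Laplacian. Montgomery and Shanbrom \cite{MS} observed that the Heisenberg group has both, and that it also has the dilations which lie behind Kepler's third law. This group is $\R^3$ with the product
\[
(x_1,y_1,z_1)\cdot(x_2,y_2,z_2)=\big(x_1+x_2,\ y_1+y_2,\ z_1+z_2+\tfrac12(x_1y_2-x_2y_1)\big).
\]
Its sub-Riemannian kinetic energy is
\[
K=\tfrac12\big(p_x-\tfrac12yp_z\big)^2+\tfrac12\big(p_y+\tfrac12xp_z\big)^2,
\]
and Folland's fundamental solution of the sub-Laplacian \cite{Folland} leads to the Hamiltonian
\begin{equation}\label{KH}
H=K-\frac{\kappa}{\rho},\qquad \rho=\sqrt{(x^2+y^2)^2+16z^2},\qquad \kappa\neq0.
\end{equation}
The angular momentum $p_\theta=xp_y-yp_x$ is conserved, and $J=xp_x+yp_y+2zp_z$ satisfies $\dot J=2H$. Hence the system is integrable on the level $H=0$, whose orbits are described in \cite{DS,DSk,MS}. The non-holonomic problem studied in \cite{BA} is a different system.

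Stachowiak and Maciejewski \cite{SM} applied the Morales--Ramis theory \cite{MR} to the family
\begin{equation}\label{gen}
H=K+V,\qquad V=W(z,\rho)\in\C(z,\rho).
\end{equation}
They excluded integrability with rational first integrals when $\partial_zV(0,0,c)\neq0$ for some $c\neq0$, and they treated the two-body problem by the same method. The condition on $V$ provides their particular solution. The restriction to rational integrals comes from an irregular singular point of the variational equations. They left open what happens for the other potentials, and for wider classes of first integrals.

We determine all integrable members of the family \eqref{gen}, for rational and for meromorphic integrals (Theorem~\ref{main}). The two lists differ exactly by the potentials $az+b$ with $a\neq0$. For the Kepler problem we also treat each energy level separately (Corollary~\ref{kepler}) and settle the real-analytic case (Theorem~\ref{real}). Finally, we prove meromorphic non-integrability for any number of bodies (Theorem~\ref{nbody}).

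The main argument needs no particular solution. We continue whole families of solutions along complex loops, in limits where the resulting maps are close to the identity. That branching of solutions obstructs integrability is an idea developed by Kozlov \cite{Kozlov}, Ziglin \cite{Ziglin} and Kruskal, see \cite{CK}. Our control of iterated commutators is taken from Ghys \cite{Ghys}. It was applied to groups of germs with discrete orbits by Rebelo and Reis \cite{RR} and by Rib\'on \cite{Ribon}.

\begin{Remark}
A rational or meromorphic first integral of \eqref{gen} means a rational or meromorphic function on the variety $\mathcal M\subset\C^7$ given by $\rho^2=(x^2+y^2)^2+16z^2$. No growth condition is imposed on meromorphic integrals. Unless $V$ is a polynomial in $x,y,z$, our proofs use only the part of $\mathcal M$ where $\rho\neq0$ and $V$ is holomorphic, so essential singularities elsewhere are allowed.
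\end{Remark}

\section{The Kepler problem}

We obtain the result on the Kepler problem from the study of the whole family \eqref{gen}. We first state the tools. Theorem~\ref{crit} and Lemmas~\ref{sing} and~\ref{par} are proved in Appendix~\ref{AppA}.

A system with $n$ degrees of freedom is \emph{integrable on the level} $H=E$ if the regular part of this level carries $n-1$ meromorphic first integrals which are functionally independent and in involution on every local transversal to the flow. A meromorphically Liouville integrable system is integrable on all but countably many levels. Indeed, we may take $H$ as one of its integrals. The set where the integrals have poles or dependent differentials is a proper analytic subset, and it has only countably many irreducible components.

Adapting a term of Ghys, we call a Lie algebra \emph{pseudo-solvable} if, for each finite non-empty subset $S$, the sequence
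\[
S^{(0)}=S,\qquad S^{(r+1)}=\big\{[f,g]\colon f,g\in S^{(r)}\big\}
\]
reaches $\{0\}$. We write $\langle M_1,\dots,M_q\rangle$ for the complex Lie algebra generated by holomorphic functions $M_j$ under the Poisson bracket. By multilinearity, it suffices to test sets $S$ of bracket monomials in the generators. Thus pseudo-solvability amounts to the vanishing of certain monomials, which gives three rules.
\begin{enumerate}\itemsep=0pt
\item[(P1)] It passes to subalgebras and homomorphic images. It is not affected by analytic continuation or by adding constants to the generators.
\item[(P2)] If the generators depend polynomially on a parameter and it holds for uncountably many values, then it holds for all values.
\item[(P3)] It passes from the generators to their lowest, or highest, homogeneous parts, for any grading in which the bracket is homogeneous.
\end{enumerate}
We denote by $X_M$ the Hamiltonian vector field of $M$.

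\begin{Theorem}\label{crit}
Let $g_{1,\eps},\dots,g_{q,\eps}$ be symplectic maps defined near a point of $\C^{2m}$, jointly holomorphic in the point and in $\eps$, with
\[
g_{j,\eps}=\id+\eps^{k_j}X_{M_j}+O\big(\eps^{k_j+1}\big),\qquad k_j\geq1.
\]
Assume that, for all but countably many small $\eps>0$, these maps preserve $m$ independent meromorphic functions in involution, defined on a fixed ball around that point. The functions may depend on $\eps$ arbitrarily. Then $\langle M_1,\dots,M_q\rangle$ is pseudo-solvable.
\end{Theorem}

We apply it as follows. Let $(R,\Pi)$ be one canonical pair, and let $w$ denote the others. If we solve $H=E$ for $\Pi$, the equations of motion become $\dd w/\dd R=-X_\Pi$. Suppose that a rescaling brings them to the form
\begin{equation}\label{slow}
\frac{\dd w}{\dd R}=-\eps^kX_G,\qquad k\geq1,
\end{equation}
with $G(R,w,\eps)$ holomorphic at $\eps=0$. Take a loop along which $G$ and $\rho$ are holomorphic and single-valued. Integration along it gives a symplectic map $\id-\eps^kX_M+O(\eps^{k+1})$ which preserves all first integrals. We call
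\[
M=\oint G(R,w,0)\,\dd R
\]
its \emph{period}. Joining several loops to a common base point does not change their periods. So, if the system is integrable on the level used, for all but countably many $\eps$, then \emph{the periods generate a pseudo-solvable algebra}.

For functions of one canonical pair there are two convenient tests.

\begin{Lemma}\label{sing}
Let $(s,u)$ be local coordinates on a symplectic surface. Let $N$ be holomorphic near a piece of the curve $s=0$, and assume that $\nu(u):=\{s,N\}|_{s=0}\not\equiv0$. Let $M$ be holomorphic for small $s$ in a sector, with
\[
M=s^\alpha\big(\mu(u)+o(1)\big),\qquad \alpha<0,
\]
as $s\to0$, locally uniformly in $u$. If $\langle M,N\rangle$ is pseudo-solvable, then $\mu\nu^\alpha$ is constant.
\end{Lemma}

\begin{Lemma}\label{par}
Let $(Z,p)$ be a canonical pair and $A=1/p$. Assume that $b^2\in\C(A,Z)$ and that $\langle A,b\rangle$ is pseudo-solvable. Let $Z=\sigma_j(A)$ be branches of curves, over a common disc, along which $b^2$ has a pole or a zero of odd order. Then:
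\begin{enumerate}\itemsep=0pt
\item[$(i)$] each difference $\sigma_j-\sigma_k$ is a constant multiple of $A^2$;
\item[$(ii)$] if $b$ is rational, its principal part at $Z=\sigma_j(A)$ is a polynomial in $A^2/(Z-\sigma_j(A))$ with constant coefficients.
\end{enumerate}
\end{Lemma}

We also need the earlier result, but only for homogeneous polynomial potentials.

\begin{Theorem}[Stachowiak and Maciejewski \cite{SM}]\label{SMthm}
If $\partial_zV(0,0,c)\neq0$ for some $c\neq0$, then the system \eqref{gen} is not Liouville integrable with rational first integrals.
\end{Theorem}

Our main result is the following.

\begin{Theorem}\label{main}
Let $V\in\C(z,\rho)$. The system \eqref{gen} is Liouville integrable with meromorphic first integrals if and only if
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $V(x,y,z)$ does not depend on $z$, or
\item[$(2)$] $V=az+b$ with constants $a\neq0$ and $b$.
\end{enumerate}
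It is Liouville integrable with rational first integrals exactly in case~$(1)$.
\end{Theorem}

\begin{proof}
In case (1) the integrals are $H$, $p_\theta$ and $p_z$.

In case (2) we have $\dot p_z=-a$. With $p_z$ as the independent variable, $\zeta=(x,y,p_x,p_y)$ satisfies a linear system with polynomial coefficients. Let $\Phi(p_z)$ be its fundamental matrix with $\Phi(0)=\id$. The components $(x_0,y_0,\dots)$ of $\Phi(p_z)^{-1}\zeta$ are entire first integrals. Since $\Phi$ commutes with rotations, $F=x_0^2+y_0^2$ commutes with $p_\theta$. At $p_z=0$ we have $F=x^2+y^2$, and among $H$, $p_\theta$, $F$ only $H$ depends on $z$. So these three functions are independent. Rational integrability is excluded by Theorem~\ref{SMthm}.

From now on we assume that the system is meromorphically integrable and that $\partial_zV\not\equiv0$. We must show that $V=az+b$. Introduce coordinates $(R,z,\psi)$ by
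\[
x+\ii y=\ee^{\ii\psi/2},\qquad x-\ii y=4R\,\ee^{-\ii\psi/2}.
\]
They are regular also at $R=0$, and we let $\psi$ range over $\C$. The conjugate momenta are $\Pi$, $p=p_z$ and $\lambda=p_\theta/2$, and
\begin{equation}\label{KR}
K=\tfrac12R\big(\Pi^2+p^2\big)+\lambda(p-\ii\Pi),\qquad \rho^2=16\big(R^2+z^2\big).
\end{equation}
Thus $V=V_0+\rho V_1$ with $V_0,V_1\in\C(R^2,z)$, and we regard $V$ as a function of $(R,z)$. No period below depends on $\psi$. By (P1) we may therefore fix $\lambda$ and work with one canonical pair.

\step{Step 1. Large $p_z$: the potential is single-valued.}
Replace $z$ by $\eta=z-\ii R$. The momentum conjugate to $R$ becomes $\Pi'=\Pi+\ii p$, and
\begin{equation}\label{Keta}
K=\tfrac12R\,\Pi'^2-\ii\Pi'(Rp+\lambda).
\end{equation}
Fix a level $E$ on which the system is integrable, and substitute $(p/\eps,\lambda/\eps,\eps G)$ for $(p,\lambda,\Pi')$. The level is given by
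\[
\tfrac12\eps^2RG^2-\ii G(Rp+\lambda)=E-V.
\]
Its branch $G=\ii(E-V)/(Rp+\lambda)+O(\eps^2)$ yields \eqref{slow} with $k=2$. Take $\lambda=-1$. Up to a constant factor, the periods are those of the form
\begin{equation}\label{form}
\frac{E-V(R,\eta+\ii R)}{Rp-1}\,\dd R
\end{equation}
on the connected curve $\rho^2=16\eta(\eta+2\ii R)$, for generic $(\eta,p)$.

Put $A=1/p$ and $Z=\eta+\ii A$, so that $(Z,p)$ is a canonical pair. The residues of \eqref{form} at the two points over $R=A$ are
\begin{equation}\label{two}
A(E-V_0\mp\rho V_1),
\end{equation}
where all functions are evaluated at $(A,Z)$. Hence $\langle A-AV/E,\ A\rho V_1\rangle$ is pseudo-solvable for uncountably many $E$. By (P2), with the parameter $1/E$, so is $\langle A,A\rho V_1\rangle$. If $V_1\neq0$, then $(A\rho V_1)^2$ has odd order along both lines $Z=\pm\ii A$. This contradicts Lemma~\ref{par}$(i)$. Therefore $V\in\C(R^2,z)$.

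\step{Step 2. The potential is a polynomial in $z$.}
Write $V(R,\eta+\ii R)=v_+(R)+v_-(R)$, where $v_+\in\C(\eta)[R]$ and $v_-$ vanishes at $R=\infty$. The sum of the residues of \eqref{form} at the finite poles of $V$ is
\[
b=Av_-(A)=AV(A,Z)-Av_+(A).
\]
As in Step 1, $\langle A,b\rangle$ is pseudo-solvable. The functions $b$ and $AV$ have the same principal part along every curve $Z=\sigma(A)$ other than the lines $\eta=\mathrm{const}$.

Let $\sigma_1(R),\dots,\sigma_q(R)$ be those poles of $V$ in the variable $z$ which are not of the form $c\pm\ii R$, and suppose that $q\geq1$. This set is stable under conjugation over $\C(R^2)$, so its mean lies in $\C(R^2)$. By Lemma~\ref{par}$(i)$, so does $\sigma_1$. The Laurent coefficients of $V$ at $z=\sigma_1$ are then even in $R$. But by Lemma~\ref{par}$(ii)$ the leading one is a non-zero multiple of an odd power of $R$. Hence $q=0$.

Suppose next that $V$ has a pole $z=c\pm\ii R$. Both signs occur, because $V$ is even in $R$. Shifting $z$, $\eta$ and $Z$, we may take $c=0$. By Lemma~\ref{par}$(ii)$, the principal part of $V$ at $z=-\ii R$ is
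\[
\sum_{j=j_0}^{j_1}\frac{\gamma_jR^{2j-1}}{(z+\ii R)^j},\qquad 1\leq j_0\leq j_1,\qquad \gamma_{j_0}\gamma_{j_1}\neq0.
\]
We return to a finite $E$ and expand two periods in $\eta$ at fixed $p$. Replacing $R$ by $-R$ in the last formula gives
\[
A(E-V)=\gamma_{j_1}p^{-2j_1}\eta^{-j_1}+O\big(\eta^{1-j_1}\big).
\]
The substitution $R=\eta t$ shows that the residue of \eqref{form} at $R=\ii\eta/2$ is
\[
\sum_j\gamma_j\eta^j\Res_{t=\ii/2}\frac{t^{2j-1}\,\dd t}{(1+2\ii t)^j(1-p\eta t)}=C\eta^{j_0}+O\big(\eta^{j_0+1}\big),\qquad C\neq0.
\]
By (P3), $\langle p^{-2j_1}\eta^{-j_1},\eta^{j_0}\rangle$ is pseudo-solvable. Lemma~\ref{sing} with $s=p$ now says that $\eta^{-j_1(2j_0-1)}$ is constant, which is false. We have proved that
\begin{equation}\label{poly}
V=\sum_{j=0}^df_j(R)z^j,\qquad f_j\in\C\big(R^2\big),\qquad f_d\neq0,\qquad d\geq1.
\end{equation}

\step{Step 3. Slowly varying $z$.}
Suppose that, for constants $c,E_0$ and integers $l$, $e\neq0$, $k\geq1$, the function
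\[
U_\eps(R,Z)=\eps^{-e}\big(V\big(\eps^lR,\ c+\eps^{l-k}Z\big)-E_0\big)
\]
has a finite limit $U$ as $\eps\to0$. Substitute
\[
(R,z,\psi)\to\big(\eps^lR,\ c+\eps^{l-k}Z,\ \eps^{-k}\psi\big),\qquad
(\Pi,p,\lambda)\to\eps^{(e-l)/2}\big(\Pi,p,\eps^l\lambda\big).
\]
The level $H=E_0+\eps^e$ becomes $K+U_\eps=1$, and the system is integrable on it for all but countably many $\eps$. The canonical one-form becomes a constant multiple of $\eps^k\Pi\,\dd R+p\,\dd Z+\lambda\,\dd\psi$. By \eqref{KR} we obtain \eqref{slow} with
\begin{equation}\label{G}
G=\frac{\ii\lambda+\sqrt{2R(1-U_\eps)-(Rp+\lambda)^2}}{R}.
\end{equation}
We shall have either $c=0$ or $l>k$. Then, for $Z\neq0$, the original ratio $R/z$ tends to zero on every fixed loop, so $\rho$ is single-valued and non-zero there. The term $\ii\lambda/R$ contributes only constants. Hence the periods
\begin{equation}\label{act}
\oint\sqrt Q\,\frac{\dd R}{R},\qquad Q=2R(1-U)-(Rp+\lambda)^2,
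\end{equation}
generate a pseudo-solvable algebra of functions of $(Z,p)$. Unless stated otherwise, we take $c=E_0=0$.

\step{Step 4. Two limits which cannot occur.}
Let $U\in\C[R^2,Z]$ have degree $m\geq2$ in $R$, with a monomial in $Z$ as its leading coefficient. We exclude the cases
\[
\text{(a)}\quad U=\gamma Z^nR^m,\qquad\qquad\text{(b)}\quad U(0,Z)=\gamma Z^n,
\]
where $n\geq1$ and $\gamma\neq0$. Take $\lambda=0$, so that the form in \eqref{act} is
\[
\omega=\sqrt{2(1-U)/R-p^2}\,\dd R.
\]
Its finite branch points are $0$ and the roots of $2(1-U)-p^2R$. In case (a) we let $Z\to0$. In case (b) we work near a root $Z_0$ of $\gamma Z^n=1$, with $p$ large. In both cases one root $r_0$ stays bounded, and the other $m-1$ are large and simple. Let $r_1$ be one of the latter.

Let $I$ be the period over a circle enclosing only $0$ and $r_0$, and let $S$ be the period over a loop around the segment $[0,r_1]$. We restrict $Z$, respectively $Z-Z_0$, to a sector in which this segment avoids $r_0$. The substitution $R=r_1t$ and dominated convergence give
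\begin{equation}\label{asym}
S=2\int_0^{r_1}\omega\sim\pm2\ii\,p\,r_1\int_0^1\sqrt{1-t^{m-1}}\,\dd t.
\end{equation}
This holds as $Z\to0$ in case (a), and as $p\to+\infty$ with $Z=Z_0$ in case (b). Put $\beta=(m+1)/(m-1)$.

In case (a), $I$ is holomorphic at $Z=0$, with value $\pm2\pi/p$. Since $r_1^{m-1}\sim-p^2/(2\gamma Z^n)$, we have $S\sim CZ^\alpha p^\beta$ with $\alpha=-n/(m-1)$ and $C\neq0$. Lemma~\ref{sing}, with $s=Z$, $M=S$ and $N=I$, says that $p^{\beta-2\alpha}$ is constant. This is false.

In case (b), both $r_0$ and $I$ vanish to first order on the line $\Sigma=\{Z=Z_0\}$, and a residue computation gives
\[
\partial_ZI|_\Sigma=\pm2\pi n\gamma Z_0^{n-1}/p.
\]
Thus the derivation $D=\{I,\cdot\}$ is tangent to $\Sigma$, where it is a non-zero constant multiple of $\partial/\partial(p^2)$. Near $R=0$ the form $\omega$ is a holomorphic multiple of $\sqrt{1-r_0/R}\,\dd R$. Deform the path defining $S$ so that it passes through $2r_0$ and through a fixed small point. The first and last pieces give holomorphic functions, and on the middle piece we integrate the Laurent series term by term. The result is the Picard--Lefschetz expansion
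\[
S=CI\log I+h,\qquad C=\pm1/(\pi\ii),
\]
with $h$ holomorphic near $\Sigma$.

It follows that $N=\{I,S\}=Dh$ is holomorphic near $\Sigma$. With $\nu=D^2h|_\Sigma$ we get
\[
M:=\{\{S,N\},N\}=I^{-1}\big(C\nu^2+o(1)\big).
\]
By Lemma~\ref{sing} with $s=I$, either $\nu\equiv0$ or $\nu^2/\nu$ is constant. So $D^3h=0$ on $\Sigma$, and $S|_\Sigma=h|_\Sigma$ is a polynomial in $p^2$. By \eqref{asym} it is asymptotic to a non-zero multiple of $p^\beta$. But $m$ is even, so $\beta$ is not an even integer, a contradiction.

\step{Step 5. The coefficient $f_d$ is constant and $V$ is a polynomial.}
If $f_d$ has a pole of order $m$ at infinity, then $l=-1$ and a large $k$ give $U=\gamma Z^dR^m$, which is excluded. So $f_d(\infty)$ is finite.

Now take $l=0$, $k=1$ and $e=-d$, so that
\[
U_\eps=\sum_j\eps^{d-j}f_j(R)Z^j,\qquad U=f_d(R)Z^d.
\]
Put $T=1-f_d(\infty)Z^d$. The period \eqref{act} around infinity is $\pm2\pi(T/p-\lambda)$. Let $N$ be holomorphic at $p=0$ and generate a pseudo-solvable algebra together with this period. Lemma~\ref{sing} with $s=p$ gives
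\begin{equation}\label{NT}
\partial_ZN|_{p=0}=CT
\end{equation}
for a constant $C$, possibly zero. Below, $Z$ and $p$ are small and $\lambda$ is generic.

Suppose that $f_d$ is not constant. Then it has a finite pole $R_0$. For the period $N$ over a small fixed circle around $R_0$ we have
\[
\partial_ZN|_{p=0}=-dZ^{d-1}\oint\frac{f_d\,\dd R}{\sqrt{2R-\lambda^2-2RZ^df_d}}.
\]
The coefficient of $Z^{3d-1}$ is a non-zero multiple of $\Res_{R_0}R^2f_d^3\,(2R-\lambda^2)^{-5/2}\,\dd R$. Since $R^2f_d^3$ has a pole at $R_0$, this residue is a non-trivial combination of distinct powers of $2R_0-\lambda^2$. So it is non-zero for generic $\lambda$. As $3d-1>d$, this contradicts \eqref{NT}. Hence $f_d$ is a non-zero constant.

Suppose that some $f_j$ has a finite pole $R_0$, and take the largest $j$ with a pole at this point. Choose a small disc around $R_0$. If $R_0=0$, choose the branch of $\sqrt Q$ equal to $-\ii\lambda$ at $0$. If we keep in $U_\eps$ only the terms of index greater than $j$, then \eqref{G} is holomorphic in the disc, so integration around its boundary gives the identity. By variation of constants, the full system gives the map
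\[
\id+\eps^{d-j+1}X_N+O\big(\eps^{d-j+2}\big),\qquad N=Z^j\oint\frac{f_j\,\dd R}{\sqrt Q}.
\]
Theorem~\ref{crit} allows different exponents for different maps, so \eqref{NT} holds for this $N$. In particular, $N|_{p=0}$ is a polynomial in $Z$. On the other hand,
\[
N|_{p=0}=Z^j\sum_{i\geq0}c_iT^i\big(2R_0T-\lambda^2\big)^{-i-1/2},
\]
where $c_i$ is a non-zero constant times the coefficient of $(R-R_0)^{-i-1}$ in $f_j$. If $R_0\neq0$, this function is unbounded near the points where $2R_0T=\lambda^2$, so it is not a polynomial. If $R_0=0$, only odd $i$ occur, so it vanishes to a finite odd order at a root of $T$. But then \eqref{NT} forces it to vanish there to order two, or identically. Both cases are impossible, so $V\in\C[R^2,z]$.

\step{Step 6. Polynomial potentials.}
Suppose that $d\geq2$. Then $V(0,z)$ has degree $d$, so it has a critical point $c$. Write
\[
V-V(0,c)=\sum v_{ij}R^i(z-c)^j,
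\]
and let $n\geq2$ be the least index with $v_{0n}\neq0$.

If some monomial has $i+j<n$, then $\vartheta=\max\{(n-j)/i\colon v_{ij}\neq0,\ i>0\}$ exceeds $1$. Choose integers $l>k\geq1$ with $l/(l-k)=\vartheta$, and put $e=n(l-k)$, $E_0=V(0,c)$. The limit in Step~3 is
\[
U=\sum_{\vartheta i+j=n}v_{ij}R^iZ^j,
\]
which is of the excluded type (b).

Otherwise the lowest homogeneous part of $V-V(0,c)$ is $V_n=\sum_{i+j=n}v_{ij}R^iz^j$, after a shift of $z$. By Lemma~\ref{low} in Appendix~\ref{AppB}, $K+V_n$ is integrable with rational first integrals. Since $v_{0n}\neq0$, this contradicts Theorem~\ref{SMthm}.

So $d=1$ and $V=az+f_0(R)$ with $a\neq0$. If $f_0$ has degree $m\geq2$, then $l=-1$, $k=m-1$ and $e=-m$ give $U=aZ+\gamma R^m$, again of type (b). Hence $f_0$ is constant.
\end{proof}

For the Kepler potential, Step 1 works on a single energy level.

\begin{Corollary}\label{kepler}
The Kepler--Heisenberg problem \eqref{KH} is integrable with meromorphic first integrals on the level $H=E$ if and only if $E=0$.
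\end{Corollary}

\begin{proof}
The periods \eqref{two} are $A(E\pm\kappa/\rho)$. If $E\neq0$, they span $A$ and $A/\rho$, which contradicts Lemma~\ref{par}$(i)$. If $E=0$, the integrals are $p_\theta$ and $J$, as found in \cite{MS}.
\end{proof}

\section{Real-analytic first integrals}

An integral which is analytic only on the real phase space need not extend to the loops used above. For such integrals the answer depends on the sign of $\kappa$. The proof is an argument of Poincar\'e--Melnikov type near the zero level. It uses coordinates adapted to dilations, as in \cite{DS}, and a separatrix which also appears in \cite{DSk}.

\begin{Theorem}\label{real}
Consider the system \eqref{KH} on $T^*(\R^3\setminus\{0\})$. If $\kappa>0$, then every real-analytic first integral is functionally dependent on $H$ and $p_\theta$. If $\kappa<0$, then the system is Liouville integrable with real-analytic first integrals.
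\end{Theorem}

\begin{proof}
Let $\kappa<0$. Then $H>0$, $K\leq H$ and $\rho\geq|\kappa|/H$. In finite time the position stays in a compact subset of $\R^3\setminus\{0\}$ and $\dot p_z$ stays bounded, so the flow $\varphi^t$ is complete. Each orbit meets $J=0$ exactly once, after the time $-J/(2H)$. Hence $F=z\circ\varphi^{-J/(2H)}$ is an analytic, rotation-invariant first integral. It equals $z$ on $J=0$, so it is independent of $H$ and $p_\theta$.

Let $\kappa>0$. Rescaling the momenta, we take $\kappa=1/2$. Rotation-invariant integrals restrict on $\mathcal N=\{y=p_y=0\}$ to integrals of the system with two degrees of freedom given by
\[
H|_{\mathcal N}=\tfrac12p_x^2+\tfrac18x^2p_z^2-\frac1{2\rho}.
\]
We study this system first. Let $u(\phi)$ be the lemniscatic sine: $u''=-2u^3$, $u(0)=0$, $u'(0)=1$. It is periodic, and $u'^2+u^4=1$. Put $x=\ee^su(\phi)$ and $z=\frac14\ee^{2s}u'(\phi)$. Then $\rho=\ee^{2s}$, $p_s=J$ and
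\[
H|_{\mathcal N}=\frac{p_\phi^2+u^2J^2-1}{2\rho}.
\]
The zero level is $\mathcal N_0=\R\times\mathcal S$, where $\mathcal S$ is the smooth connected surface $p_\phi^2+u^2J^2=1$. On this level $J$ is constant along orbits, and in the time $\tau$ given by $\dd t=\rho\,\dd\tau$,
\[
\frac{\dd\phi}{\dd\tau}=p_\phi,\qquad \frac{\dd s}{\dd\tau}=Ju^2.
\]

\step{Step 1. Every analytic integral on $\mathcal N_0$ is an analytic function of $J$.}
Let $f(s,J)$ be its restriction to the section $\phi=0$, $p_\phi=1$. For $|J|<1$ the return map is $s\mapsto s+\Delta(J)$, where $\Delta(0)=0$ and $\Delta(J)\neq0$ for $J\neq0$. If $\partial_sf\not\equiv0$, write $\partial_sf=J^kf_1$ with $f_1(\cdot,0)\not\equiv0$. The mean of $f_1(\cdot,J)$ over every interval of length $|\Delta(J)|$ is zero. Letting $J\to0$ gives $f_1(\cdot,0)\equiv0$, a contradiction. So the integral equals $f(0,J)$ on an open set, and hence on all of $\mathcal N_0$.

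\step{Step 2. Every analytic integral $F$ on $\mathcal N$ is constant on $\mathcal N_0$.}
By Step 1, $F=\Phi(J)+HF_1$ with $F_1$ analytic. From $\dot J=2H$ we get $\dd F_1/\dd\tau=-2\rho\Phi'(J)$ on $\mathcal N_0$. Thus $\partial_sF_1-2F_1$ is an integral on $\mathcal N_0$, and it does not depend on $s$. It follows that $\partial_sF_1=\rho g$ there, with $g$ analytic on $\mathcal S$ and
\begin{equation}\label{coh}
\frac{\dd(\rho g)}{\dd\tau}=\rho\Psi(J),\qquad \Psi=-4\Phi'.
\end{equation}

The curve $J=1$ in $\mathcal S$ is $p_\phi^2=1-u^2$. It consists of two saddles, at $u=\pm1$, and four orbits joining them. If $\delta$ is the deviation of $\phi$ from its value at a saddle, then $1-u^2=2\delta^2+O(\delta^4)$. So two analytic branches, parametrised by $\delta$, cross transversally at each saddle. Along each of the four orbits, as $\tau\to\pm\infty$, the quantities $|\delta|\ee^{\sqrt2|\tau|}$ and $\rho\,\ee^{-2\tau}$ have finite positive limits. By \eqref{coh},
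\[
\rho\big(g-\tfrac12\Psi(1)\big)=\Psi(1)\int_{-\infty}^\tau\rho\big(1-u^2\big)\,\dd\tau.
\]
Since $2\sqrt2>2$, the integral has a finite positive limit as $\tau\to+\infty$. If $\Psi(1)\neq0$, then $g-\frac12\Psi(1)\sim C|\delta|^{\sqrt2}$ with $C\neq0$. This is impossible for an analytic function of $\delta$.

Therefore $\Psi(1)=0$, and $g$ vanishes on the whole curve $J=1$. The only critical points of $J$ on this curve are the two non-degenerate saddles, so $g$ is divisible by $J-1$. The quotients of $g$ and $\Psi$ by $J-1$ satisfy the differential equation in \eqref{coh} again. Repeating the argument, we find that $\Psi$ vanishes to infinite order at $1$. So $\Phi$ is constant.

\step{Step 3. Conclusion.}
Take the analytic curve $\sigma\colon\R\to\mathcal N$ given by
\[
z=p_z=0,\qquad x=\big(2+2E^2\big)^{-1/2},\qquad p_x=\big(2+2E+2E^2\big)^{1/2},
\]
on which $H(\sigma(E))=E$. If an integral on $\mathcal N$ vanishes along $\sigma$, then by Step 2 it is divisible by $H$, and the quotient is again such an integral. So it vanishes identically. Hence every analytic integral $F$ on $\mathcal N$ equals $\Phi(H)$, where $\Phi=F\circ\sigma$.

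The rotations of $\mathcal N$ fill the set $p_\theta=0$. An analytic function vanishing on this set is divisible by $p_\theta$, because $p_\theta$ is a non-degenerate indefinite quadratic form in $(x,y,p_x,p_y)$. So a rotation-invariant integral of \eqref{KH} has the form $F=\Phi(H)+p_\theta\widetilde F$, where $\widetilde F$ is again such an integral. Thus $\dd F\wedge\dd H\wedge\dd p_\theta$ is divisible by all powers of $p_\theta$, and it vanishes.

Finally, let $F_k$, $k\neq0$, be a Fourier component of an arbitrary analytic integral with respect to rotations. Then $|F_k|^2$ is an invariant integral, so $|F_k|^2=\Phi(H)$ on $p_\theta=0$. Now $F_k$ vanishes at the fixed points of the rotations, where $H$ takes all negative values. So $\Phi\equiv0$, and $F_k$ is divisible by $p_\theta$. The same argument applies to the quotient, hence $F_k\equiv0$. Every analytic integral is therefore rotation-invariant.
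\end{proof}

\section{The $n$-body problem}

The two-body problem on the Heisenberg group does not reduce to the Kepler problem \cite{MS}, so it needs a separate proof. We treat any number of bodies at once. For masses $m_i$ at the points $g_i=(x_i,y_i,z_i)$, the Hamiltonian is
\begin{equation}\label{Hn}
H=\sum_{i=1}^n\frac{K_i}{m_i}+V,\qquad V=-\kappa\sum_{i<j}\frac{m_im_j}{\rho_{ij}},\qquad \rho_{ij}=\rho\big(g_i^{-1}\cdot g_j\big),
\end{equation}
where $K_i$ is $K$ in the variables of the $i$th body. The complex phase space is the covering on which all $\rho_{ij}$ are single-valued and non-zero.

\begin{Theorem}\label{nbody}
Let $n\geq2$, and let $\kappa,m_1,\dots,m_n$ be non-zero. The system \eqref{Hn} is not integrable with meromorphic first integrals on any level $H=E$. In particular, it is not meromorphically Liouville integrable.
\end{Theorem}

\begin{proof}
Assume that it is integrable on the level $E$. For the first body we use the coordinates $(R,\eta,\psi)$ of \eqref{Keta}, and substitute $(p+1/\eps,\eps G)$ for $(p,\Pi')$. This gives \eqref{slow} with $k=1$ and
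\[
G=\frac{\ii m_1(E-K'-V)}{R}+O(\eps),\qquad K'=\sum_{i\geq2}\frac{K_i}{m_i}.
\]
With $q_j=x_j+\ii y_j$ and $\bar q_j=x_j-\ii y_j$, the group law gives
\[
\rho_{1j}^2=\big(q_j\bar q_j-4\ii(z_j-\eta)-2q_1\bar q_j\big)\big(q_j\bar q_j+4\ii(z_j-\eta)+8R(1-q_j/q_1)\big),
\]
where $q_1=\ee^{\ii\psi/2}$. So $\rho_{1j}^2$ is an affine function of $R$. For generic values of the other variables, its zeros $R_j$, $j=2,\dots,n$, are distinct and non-zero. A circuit around $R_2$ changes the sign of $\rho_{12}$ and of no other $\rho_{ij}$.

Take the residue at $R=0$ before and after this circuit. We obtain $E-K'-V$, and the same function with $\rho_{12}$ replaced by $-\rho_{12}$. Hence $\langle K'+V,1/\rho_{12}\rangle$ is pseudo-solvable. These functions do not involve the momenta of the first body, so we may fix its position.

By (P3), applied to the degree in the momenta, $\langle K',1/\rho_{12}\rangle$ is pseudo-solvable. The terms $K_i$ with $i\geq3$ do not contribute to any bracket. After a left translation by $g_1^{-1}$, we conclude that $\langle K,1/\rho\rangle$ is pseudo-solvable.

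Both generators are invariant under the canonical involution which changes the signs of $y,z,p_y,p_z$. Restriction of invariant functions to its fixed set preserves brackets, so $\langle p_x^2,x^{-2}\rangle$ is pseudo-solvable. Lemma~\ref{sing} with $s=x$ then says that $p_x^{-2}$ is constant, a contradiction.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{main} covers all potentials left open in \cite{SM}. For example, $V=z^2(x^2+y^2)^2$ is not meromorphically integrable. It also shows that Theorem~\ref{SMthm} extends to meromorphic integrals with exactly one exceptional family, $V=az+b$.

The proof uses the symmetry $R\mapsto-R$ of the class $\C(z,\rho)$. Other axially symmetric potentials give further exceptions. For instance, $V=az+b(x^2+y^2)$ has entire first integrals by the construction used in case (2). We have not classified this larger family, and we do not decide real-analytic integrability of the $n$-body problem.

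\appendix

\section{Pseudo-solvable algebras}\label{AppA}

\begin{proof}[Proof of Theorem~\ref{crit}]
We begin with a form of the estimate of Ghys \cite{Ghys}. Let $f=\id+u$ and $g=\id+v$ be holomorphic on the ball $B_r$, with $|u|,|v|\leq\delta\leq10^{-3}$. By Cauchy's inequality, $\|Du\|,\|Dv\|\leq\sqrt\delta$ on $B_{r-\sqrt\delta}$. So $f$ and $g$ have inverses on $B_{r-\sqrt\delta-\delta}$, which move points by at most $\delta$ and have Lipschitz constant at most $(1-\sqrt\delta)^{-1}$. From
\begin{equation}\label{comm}
f\circ g-g\circ f=(u\circ g-u)-(v\circ f-v)
\end{equation}
we see that $[f,g]=f^{-1}g^{-1}fg$ is defined on $B_{r-2\sqrt\delta}$ and moves points by at most $3\delta^{3/2}\leq\delta/4$. Formula \eqref{comm} also shows that the commutator of $\id+\eps^jX_M+\cdots$ and $\id+\eps^kX_N+\cdots$ is $\id\pm\eps^{j+k}X_{\{M,N\}}+\cdots$.

Let $S$ be a finite set of bracket monomials in the $M_j$, and suppose that no $S^{(r)}$ equals $\{0\}$. Then each $S^{(r)}$ contains a non-constant function. Let $\Gamma_0$ be the corresponding set of iterated commutators of the $g_{j,\eps}$, and put $\Gamma_{r+1}=\{[f,g]\colon f,g\in\Gamma_r\}$. After a fixed rescaling, there is $\eps_0>0$ such that for $|\eps|<\eps_0$ the maps of $\Gamma_0$ are defined on $B_1$ and move points by at most $\delta=10^{-3}$. The total loss of radius in all generations is at most $4\sqrt\delta<1/2$. So all maps of $\Gamma_r$ are defined on $B_{1/2}$, are holomorphic in $\eps$, and move points by at most $4^{-r}\delta$.

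Each $\Gamma_r$ contains a map with a non-zero leading term in $\eps$. This map is the identity only for a discrete set of values of $\eps$. We can therefore fix $\eps\in(0,\eps_0)$ such that no $\Gamma_r$ equals $\{\id\}$ and the invariant functions $F_1,\dots,F_m$ exist.

Near a generic point of $B_{1/2}$, complete $F=(F_1,\dots,F_m)$ to canonical coordinates $(F,Y)$ on a polydisc. For large $r$, the maps of $\Gamma_r$ send a fixed smaller polydisc into this one. They preserve $F$ and the symplectic form, hence also the fields $\partial/\partial Y_j$. So they have the form $(F,Y)\mapsto(F,Y+\chi(F))$. Such maps commute. Therefore $\Gamma_{r+1}=\{\id\}$, a contradiction.
\end{proof}

The next lemma is in the spirit of Lie's classification of algebras of vector fields in the plane.

\begin{Lemma}\label{ideal}
A pseudo-solvable algebra $L$ of holomorphic functions on a connected symplectic surface has an Abelian ideal of codimension at most two.
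\end{Lemma}

\begin{proof}
We may assume that $L$ is not Abelian. Then its Hamiltonian fields span the tangent plane at some point $o$. The linear parts of the fields which vanish at $o$ form a finite-dimensional pseudo-solvable algebra. It is solvable, so it preserves a line $\ell$. Hence $\mathfrak h=\{f\in L\colon X_f(o)\in\ell\}$ is a subalgebra of codimension one.

Choose $D\in L\setminus\mathfrak h$ and a linear form $\varphi$ with kernel $\mathfrak h$ and $\varphi(D)=1$. Then
\[
\varphi(\{f,g\})=\varphi(f)\varphi(\{D,g\})-\varphi(g)\varphi(\{D,f\}).
\]
It follows that the formal series $\widehat f(t)=\varphi(\ee^{t\ad D}f)$ satisfy $\widehat{\{f,g\}}=\widehat f\,\widehat g\,'-\widehat g\,\widehat f\,'$. The space of these series is closed under differentiation. If its dimension were at least three, it would contain series of orders $0$, $1$ and $2$. Their pairwise brackets again have orders $0$, $1$ and $2$, contrary to pseudo-solvability. So the kernel $\mathfrak a$ of $f\mapsto\widehat f$ is an ideal of codimension at most two, contained in $\mathfrak h$.

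For $f,g\in\mathfrak a$ we have $\{f,g\}(o)=0$, because both fields lie in $\ell$ at $o$. Every iterated derivative of $\{f,g\}$ along fields of $L$ is a sum of brackets of elements of $\mathfrak a$, so it also vanishes at $o$. These fields span the tangent plane, hence $\{f,g\}\equiv0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{sing}]
We may assume that $\mu\not\equiv0$. Put $M_0=M$ and $M_{k+1}=\{M_k,N\}$. The asymptotic relation may be differentiated in smaller sectors, so
\[
M_k=\alpha(\alpha-1)\cdots(\alpha-k+1)\,s^{\alpha-k}\big(\mu\nu^k+o(1)\big).
\]
The ideal of Lemma~\ref{ideal} contains a non-trivial combination of $M_0,M_1,M_2$ and one of $M_3,M_4,M_5$. Up to constant factors, their leading terms are $s^{\alpha-j}\mu\nu^j$ and $s^{\alpha-k}\mu\nu^k$ with $j<k$. The coefficient of $s^{2\alpha-j-k-1}$ in their bracket is
\[
(k-j)\,\{s,u\}|_{s=0}\;\mu^2\nu^{j+k}\Big(\frac{\mu'}{\mu}+\alpha\frac{\nu'}{\nu}\Big).
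\]
It must vanish, so $\mu\nu^\alpha$ is constant.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{par}]
In the coordinates $X=Z/A^2$ and $A$ we have $\{A,\cdot\}=\partial_X$. By Lemma~\ref{ideal}, there is a non-zero polynomial $P$ with constant coefficients such that $f=P(\partial_X)b$ lies in the Abelian ideal. So does $f_X$.

Put $X_j=\sigma_j/A^2$. The leading exponent of $b$ in $X-X_j(A)$ is not a non-negative integer, and the same is then true of $f$. Hence $f_X\not\equiv0$, and $f_A/f_X\to-X_j'(A)$ as $X\to X_j(A)$. The quotient $f_A/f_X$ is rational, because all derivatives of $b$ are rational multiples of $b$. The relation $\{f,f_X\}=0$ says that it does not depend on $X$. So it equals $-X_j'$ for every $j$, which proves $(i)$.

In the coordinates $\chi=X-X_j(A)$ and $A$ this equality reads $\partial_Af=0$, that is, $P(\partial_\chi)\partial_Ab=0$. Solutions of a linear equation with constant coefficients have no poles. So the principal part of $b$ at $\chi=0$ does not depend on $A$, which proves $(ii)$.
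\end{proof}

\section{Lowest-order parts of first integrals}\label{AppB}

The following is a weighted form of Ziglin's lemma \cite{Ziglin}.

\begin{Lemma}\label{low}
Let $V\in\C[R^2,z]$, and let the lowest homogeneous part $V_n$ of $V(R,c+z)-V(0,c)$ have degree $n\geq2$ in $(R,z)$. If $K+V$ is Liouville integrable with first integrals meromorphic on $\mathcal M$, then $K+V_n$ is Liouville integrable with rational first integrals.
\end{Lemma}

\begin{proof}
Consider the point of $\mathcal M$ where $z=c$, $\rho=4c$ and the other variables vanish. Give $x,y,z-c,p_x,p_y,p_z$ the positive weights $1,1,2,n,n,n-1$. If $c\neq0$, these are local coordinates. If $c=0$, give $\rho$ the weight $2$; meromorphic germs then have the form $(f_0+\rho f_1)/g$, with convergent power series $f_0,f_1,g$.

In both cases a non-zero meromorphic germ $F$ has a lowest-weight part $F^\circ$, which is rational, of some weight $v(F)\in\mathbb Z$. The symplectic form is homogeneous, so the lowest parts of commuting germs commute. The lowest part of $H-V(0,c)$ is $K+V_n(R,z-c)$.

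For independent commuting integrals $F=(F_1,F_2,F_3)$ put
\[
\Delta=v(\dd F_1\wedge\dd F_2\wedge\dd F_3)-v(F_1)-v(F_2)-v(F_3).
\]
This is a non-negative integer, and it is zero exactly when the $F_j^\circ$ are independent. Otherwise they are algebraically dependent. Take a relation $P(F^\circ)=0$ of least degree. It can be chosen homogeneous, of weight $w$ say, for the weights $v(F_j)$. After renumbering, $\partial_1P\neq0$, and then $\partial_1P(F^\circ)\neq0$ by minimality. Hence $v(\partial_1P(F))=w-v(F_1)$, while $v(P(F))>w$. Replacing $F_1$ by $P(F)$ therefore decreases $\Delta$. After finitely many replacements $\Delta=0$, and the $F_j^\circ$, with $z$ shifted by $c$, are the required integrals.
\end{proof}

\end{document}
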